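\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Dt}{D_t}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\N}{\mathcal N}
\newcommand{\Sm}{\mathcal S}
\title{A short proof of global regularity for the two-dimensional
compressible Navier--Stokes system with Navier-slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fan, Jiang, Li and L\"u recently constructed global strong solutions, with
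time-uniform bounds, for two-dimensional barotropic flow with Navier slip,
large data and vacuum. Their bulk viscosities include $\lambda=\rho^\beta$,
$\beta>1$. A shorter proof is given here. The momentum potential is screened
at a length tied to the flux energy. One maximum principle then bounds the
density and the $H^1$ norm of the velocity together, before any derivative of
the acceleration is estimated. Linear growth of the viscosity primitive is
enough, so $\lambda=\rho$ is also covered. The large-time behavior is recovered
as well.
\end{abstract}

\section{Introduction and main result}

Throughout, $\Om\subset\mathbb R^2$ is a smooth bounded connected open set,
which need not be simply connected. The density $\rho$ and velocity $u$ obey
\begin{equation}\label{eq:system}
\begin{cases}
 \rho_t+\diver(\rho u)=0,\\
 (\rho u)_t+\diver(\rho u\otimes u)+\nabla P
     =\mu\Delta u+\nabla((\mu+\lambda(\rho))\diver u),
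\end{cases}
\end{equation}
with $P=\rho^\gamma$, $\gamma>1$ and $\mu>0$. We use the notation
\[
 \Dt=\partial_t+u\cdot\nabla,\qquad \dot u=\Dt u,\qquad
 \omega=\curl u=\partial_2u_1-\partial_1u_2 .
\]
On $\partial\Om$, $n$ is the outer normal, $\tau=(n_2,-n_1)$,
$u_\tau=u\cdot\tau$, and $\partial_\tau n=\kappa\tau$. In terms of the
vorticity, Navier's law with a smooth friction coefficient $f$ reads
\begin{equation}\label{eq:slip}
 u\cdot n=0,\qquad \omega=-\alpha u_\tau\quad\text{on }\partial\Om,
\end{equation}
where $\alpha=f/\mu-2\kappa$. As in \cite{FJLL}, we require
\begin{equation}\label{eq:alpha}
 \alpha\ge0,\qquad\alpha\not\equiv0,
\end{equation}
and prescribe
\begin{equation}\label{eq:initial}
 \rho|_{t=0}=\rho_0,\qquad(\rho u)|_{t=0}=\rho_0u_0.
\end{equation}
Unmarked norms and integrals are over $\Om$, and a bar denotes the mean value.

The bulk viscosity satisfies
\begin{equation}\label{eq:coefficient}
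 \lambda\in C^1([0,\infty)),\qquad\lambda\ge0,\qquad
 |r\lambda'(r)|\le C_\lambda(1+\lambda(r)),
\end{equation}
and, for some $c_\lambda>0$ and $r_\lambda\ge2$,
\begin{equation}\label{eq:growth}
 \theta(r):=\int_1^r\frac{2\mu+\lambda(z)}z\,\mathrm dz\ge c_\lambda r
 \qquad(r\ge r_\lambda).
\end{equation}
The next two theorems contain Theorems 1.1 and 1.2 of \cite{FJLL}.

\begin{theorem}\label{thm:strong}
Suppose that \eqref{eq:alpha}, \eqref{eq:coefficient} and \eqref{eq:growth}
hold. Take $q>2$, a density $0\le\rho_0\in W^{1,q}$ of mass $M>0$, and
$u_0\in H^1$ with $u_0\cdot n=0$. There is exactly one global solution of
\eqref{eq:system}, \eqref{eq:slip}, \eqref{eq:initial} such that, for all
$T<\infty$,
\begin{equation}\label{eq:class}
\begin{aligned}
 &0\le\rho\in C([0,T];W^{1,q}),\qquad \rho_t\in L^\infty(0,T;L^2),\\
 &u\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap L^{(q+1)/q}(0,T;W^{2,q}),\\
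 &\sqrt t\,u\in L^2(0,T;W^{2,q}),\qquad\sqrt t\,u_t\in L^2(0,T;H^1),\\
 &\sqrt\rho\,u_t\in L^2(0,T;L^2),\qquad\rho u,\ \sqrt\rho\,u\in C([0,T];L^2).
\end{aligned}
\end{equation}
Here \eqref{eq:initial} is understood through the continuity in time, and
\eqref{eq:slip} through traces at almost every time. With
$\sigma=\min\{1,t\}$,
\begin{equation}\label{eq:uniform}
 \operatorname*{ess\,sup}_{t>0}
 \bigl(\|\rho\|_\infty+\|u\|_{H^1}^2+\sigma\|\sqrt\rho\,\dot u\|_2^2\bigr)
 +\int_0^\infty\bigl(\|\sqrt\rho\,\dot u\|_2^2
       +\sigma\|\nabla\dot u\|_2^2\bigr)\dt\le C,
\end{equation}
where $C$ is determined by the \emph{low-order data}: $\Om$, $\alpha$, $\mu$,
$\gamma$, $M$, $C_\lambda$, $c_\lambda$, $r_\lambda$, and bounds for
$\|\rho_0\|_\infty$, $\|u_0\|_{H^1}$ and $\max_{[0,2]}\lambda$.
\end{theorem}

\begin{theorem}[Large-time behavior]\label{thm:longtime}
Let $\bar\rho=M/|\Om|$ and $G=(2\mu+\lambda(\rho))\diver u-(P-\bar P)$.
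The solution above has the following properties.

{\rm(i)} For $1\le s<\infty$ and $t\ge1$ (almost every $t$ in the second line),
\begin{gather*}
 \|\rho-\bar\rho\|_s+\|u\|_{W^{1,s}}\le C_se^{-c_st},\\
 \|\sqrt\rho\,\dot u\|_2+\|\sqrt\rho\,u_t\|_2+\|G\|_{H^1}+\|\omega\|_{H^1}
 +\Bigl(\int_t^\infty\|\dot u\|_{H^1}^2\Bigr)^{1/2}\le Ce^{-ct}.
\end{gather*}
Only the low-order data and $s$ enter the constants.

{\rm(ii)} If $\min\rho_0>0$, then $\inf_{t,x}\rho>0$ and, for $t\ge1$,
\begin{gather*}
 \|\rho-\bar\rho\|_{W^{1,q}}+\int_t^\infty\bigl(\|u\|_{W^{2,q}}^2
       +\|u_t\|_{H^1}^2+\|\nabla u\|_\infty\bigr)\le Ce^{-ct},\\
 \|\rho_t\|_q+\|u\|_{H^2}+\|u_t\|_2\le Ce^{-ct}\quad\text{almost everywhere}.
\end{gather*}
Now $q$, $\|\rho_0\|_{W^{1,q}}$ and $\min\rho_0$ enter the constants too.

{\rm(iii)} If $\min\rho_0=0$, then for $t\ge0$, $2<r\le q$ and $0\le\eps<1$,
\begin{gather*}
 \min\rho(t)=0,\qquad\|\rho-\bar\rho\|_\infty\ge\bar\rho,\qquad
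 \|\nabla\rho\|_r\ge C_r^{-1}e^{c_rt},\\
 |\{\rho(t)\le\eps\bar\rho\}|\le C_\eps e^{-ct}.
\end{gather*}
\end{theorem}

\begin{remark}[Comparison with earlier results]
For $\lambda=\rho^\beta$, global solvability goes back to Vaigant and
Kazhikhov \cite{VK} ($\beta>3$) and Huang and Li \cite{HL} ($\beta>4/3$).
The range $\beta>4/3$ was carried over to slip conditions in \cite{FLL,FJL}.
Fan, Jiang, Li and L\"u \cite{FJLL,FJLL2} reached every $\beta>1$. Later,
Fan, Huang and Lei \cite{FHL} on the torus and Li, Liang and Ye \cite{LLY} in
the plane obtained global solutions for $\lambda=\rho$.
\end{remark}

\begin{remark}[Admissible bulk viscosities]
In \cite{FJLL} it is assumed in addition that $\lambda\in C^2((0,\infty))$ and
$\theta(r)\ge c_\lambda r[\log(e+r)]^a$ for large $r$, with $a>1/2$.
Our hypotheses also admit $\lambda=r$ and $\lambda=r[\log(e+r)]^{1/2}$, the two
laws left open there.
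\end{remark}

\begin{remark}[Method]
The proofs in \cite{FJLL,FHL,LLY} control the maximum of the effective viscous
flux. Since $H^1\not\subset L^\infty$, they need a higher-order estimate before
the density is known to be bounded. In \cite{FJLL} this leads to elliptic
estimates with explicit dependence on the exponent, a logarithmic acceleration
estimate, an initial layer, a conditional decay estimate, and a count of
density levels. Much of this is done twice, for finite and for infinite time.

Our density bound uses none of these. We split the flux at a frequency
$\Lambda(t)$ slightly above the square root of the flux energy $E$. The low
part is bounded by the $H^1$ norm of the flux, up to a logarithm. The high part
is, up to small errors, the material derivative of a potential $\psi$ with
$|\psi|\le1$. Consequently $\log E+\max(\theta(\rho)+\psi)$ stays below the
solution of an Osgood equation driven by the energy dissipation.
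\end{remark}

\begin{remark}[Borrowed ideas]
The unscreened quantity $\theta(\rho)+\psi$ and its moments come from
\cite{VK}. The logarithm of the flux energy is used in \cite{Des,HL}, and the
time-weighted acceleration estimate is due to Hoff \cite{Hoff}. From
\cite{FJLL} we take the variational treatment of the commutator, the shifted
moment, the boundary correction of $\dot u$, and the outline of Sections 3.1,
3.3, 3.4 and 4. Allowing the moments to grow like a small power of the density
maximum, and adding such a power to the energy, appears in \cite{LLY}. The
double-logarithmic count behind $\lambda=\rho$ appears in \cite{FHL,LLY}.
Frequency splitting with a logarithmic loss goes back to \cite{BG}, and
solution-dependent cutoffs are used for incompressible flow in \cite{CS}. What
we add is the screened potential and the resulting maximum principle. Apart
from classical linear theory and embedding theorems, everything is proved below.
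\end{remark}

\begin{remark}[Cases not covered]
We do not treat $\alpha\equiv0$, for which \cite{FJLL} remarks on finite-time
bounds. Nor do we treat $\alpha$ with negative values, or $\lambda=\rho^\beta$
with $\beta<1$.
\end{remark}

\section{A priori estimates}

With $\nabla^\perp=(\partial_2,-\partial_1)$ and
\[
 h=2\mu+\lambda(\rho),\qquad d=\diver u,\qquad P_*=\bar\rho^\gamma,\qquad
 F=hd-(P-P_*),
\]
the system takes the form
\begin{equation}\label{eq:flux}
 \rho\dot u=\nabla F+\mu\nabla^\perp\omega,\qquad
 \Dt\theta(\rho)+P-P_*=-F.
\end{equation}
Extend $n,\tau,\kappa,\alpha$ smoothly to $\overline\Om$, and let
$V=\{v\in H^1:v\cdot n=0\text{ on }\partial\Om\}$. Set
\begin{gather*}
 \mathfrak a(v,\phi)=\int(h\diver v\diver\phi+\mu\curl v\curl\phi)
       +\mu\int_{\partial\Om}\alpha v_\tau\phi_\tau,\qquad
 A^2=\mathfrak a(u,u),\\
 B^2=\int\Bigl(\frac{F^2}h+\mu\omega^2\Bigr)
       +\mu\int_{\partial\Om}\alpha u_\tau^2,\qquad
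 Q=|\nabla u|^2+\frac{F^2}h,\\
 y=\int\rho|\dot u|^2,\qquad R(t)=\|\rho(t)\|_\infty,\qquad U=\|u\|_{W^{1,4}}.
\end{gather*}
Fix $p>4$. A solution on $[0,T]$ is called \emph{regular} if
\[
 0<\rho\in C([0,T];W^{1,p}),\qquad
 u\in\mathbb X_T:=L^p(0,T;W^{2,p})\cap W^{1,p}(0,T;L^p).
\]
Then $u\in C([0,T];C^1(\overline\Om))$ and $\rho_t\in L^\infty(0,T;L^p)$, and
the flow $X(t,\cdot)$ of $u$ is a $C^1$ diffeomorphism of $\overline\Om$.

\begin{proposition}\label{prop:main}
Every regular solution satisfies
\[
 \sup_{0<t\le T}\bigl(R+\|u\|_{H^1}^2+\sigma y\bigr)
 +\int_0^T\bigl(y+\sigma\|\dot u\|_{H^1}^2\bigr)\dt\le C.
\]
\end{proposition}

In this section $C$ and $c$ are positive constants determined by the low-order
data. In particular they do not depend on $T$, $p$ or $\inf\rho$. For some
$b\ge1$,
\begin{equation}\label{eq:coef}
 |\rho\lambda'(\rho)|\le Ch,\qquad
 \rho+h\le C(1+\theta(\rho)_+),\qquad\theta(\rho)\le C\rho^b.
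\end{equation}
Indeed, by the first bound $h$ grows at most polynomially and changes by at
most a fixed factor on each interval $[r/2,r]$. Hence
$\theta(r)\ge c(2\mu+\lambda(r))$ for $r\ge2$, and \eqref{eq:growth} gives the
rest. Testing the momentum equation with $u$ yields
\begin{equation}\label{eq:basic}
 \frac{\mathrm d}{\mathrm dt}\int\Bigl(\frac{\rho|u|^2}2+\frac P{\gamma-1}\Bigr)
 +A^2=0,\qquad
 \sup_t\int(\rho|u|^2+P)+\int_0^TA^2\dt\le C.
\end{equation}

\subsection{Elliptic estimates}

For $\Lambda\ge0$ and a vector field $f$, let $w=\N_\Lambda f$ be the mean-zero
solution of
\begin{equation}\label{eq:N}
 \int(\nabla w\cdot\nabla\phi+\Lambda^2w\phi)=\int f\cdot\nabla\phi
 \qquad\text{for all }\phi\in C^1(\overline\Om).
\end{equation}
Let $\Sm_\Lambda=\Lambda^2(\Lambda^2-\Delta)^{-1}$ with Neumann conditions, and
$\Sm_0g=\bar g$. Thus $g=\Sm_\Lambda g+\N_\Lambda\nabla g$.

We use these classical facts \cite{ADN,LSU,SS}. For $1<s<\infty$,
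\begin{equation}\label{eq:neumann}
 \|\N_0f\|_{W^{1,s}}\le C_s\|f\|_s,\qquad
 \|w-\bar w\|_{W^{2,s}}\le C_s\|\Delta w\|_s\quad\text{if }\partial_nw=0.
\end{equation}
For $2\le s<\infty$, $j=0,1$ and $v\in V$,
\begin{gather}
 \|v\|_{W^{j+1,s}}\le C_s\bigl(\|\diver v\|_{W^{j,s}}+\|\curl v\|_{W^{j,s}}
       +\|v\|_2\bigr),\label{eq:divcurl}\\
 \|g\|_s\le C\sqrt s\,\|g\|_2^{2/s}\|g\|_{H^1}^{1-2/s}
 \quad\text{with $C$ independent of $s$}.\label{eq:GN}
\end{gather}
Condition \eqref{eq:alpha} makes $\mathfrak a$ coercive:
\begin{equation}\label{eq:coercive}
 \|v\|_{H^1}^2\le C\mathfrak a(v,v)\quad(v\in V),\qquad\text{so}\quad
 \|u\|_{H^1}\le CA.
\end{equation}
Otherwise \eqref{eq:divcurl} and compactness produce a nonzero $v\in V$, free
of divergence and curl, which vanishes on a boundary arc. Its extension by zero
across that arc is harmonic and vanishes on an open set. This is impossible.

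Since $\omega+\alpha u_\tau$ has zero trace, its rotated gradient is orthogonal
to all gradients. So \eqref{eq:flux} gives
\begin{equation}\label{eq:gradtest}
 \int\rho\dot u\cdot\nabla\phi=\int(\nabla F+f_1)\cdot\nabla\phi,\qquad
 f_1=-\mu\nabla^\perp(\alpha u_\tau).
\end{equation}
We estimate $\nabla F$ by \eqref{eq:neumann}, and then $\nabla\omega$ by
\eqref{eq:flux}:
\begin{equation}\label{eq:gradF}
 \|\nabla F\|_s+\|\nabla\omega\|_s
 \le C_s\bigl(\|\rho\dot u\|_s+\|u\|_{W^{1,s}}\bigr).
\end{equation}
Also, \eqref{eq:divcurl} and \eqref{eq:GN} with $s=4$ give
\begin{equation}\label{eq:U}
 U^2+\|Q\|_2\le C\bigl(\|F\|_2\|F\|_{H^1}+A\|\omega\|_{H^1}
       +\|P-P_*\|_4^2+A^2\bigr).
\end{equation}

\begin{lemma}[Resolvent estimates]\label{lem:resolvent}
Uniformly in $\Lambda\ge1$,
\begin{align}
 \|\nabla\N_\Lambda f\|_s+\Lambda\|\N_\Lambda f\|_s&\le C_s\|f\|_s
       &&(2\le s<\infty),\label{eq:res1}\\
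 \|\N_\Lambda f\|_\infty&\le C_s\Lambda^{2/s-1}\|f\|_s
       &&(2<s<\infty),\label{eq:res2}\\
 \|\Sm_\Lambda g\|_\infty&\le C\Lambda^{2/s}\|g\|_s
       &&(2\le s\le\infty).\label{eq:res3}
\end{align}
The last constant does not depend on $s$.
\end{lemma}

\begin{proof}
Let $w=\N_\Lambda f$. Testing \eqref{eq:N} with $|w|^{s-2}w$ gives
$\Lambda^2\|w\|_s^s\le C_s\int|f|^2|w|^{s-2}$, so
$\Lambda\|w\|_s\le C_s\|f\|_s$. Write $w=w_0-w_1$ with $w_0=\N_0f$. Then
$-\Delta w_1=\Lambda^2w$ and $\partial_nw_1=0$. By \eqref{eq:neumann},
\[
 \|w_0\|_{W^{1,s}}+\Lambda^{-1}\|w_1\|_{W^{2,s}}\le C_s\|f\|_s.
\]
Extend all three functions to $\mathbb R^2$ by one Sobolev extension operator,
and let $\chi$ be a mollifier of radius $1/\Lambda$. In
\[
 \nabla w=\nabla\chi*w+(\nabla w_0-\chi*\nabla w_0)-(\nabla w_1-\chi*\nabla w_1)
\]
each of the three terms has $L^s$ norm at most $C_s\|f\|_s$. This proves
\eqref{eq:res1}. The inequality
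$\|w\|_\infty\le C_s\|w\|_s^{1-2/s}\|w\|_{W^{1,s}}^{2/s}$ then gives
\eqref{eq:res2}.

For $s=\infty$, \eqref{eq:res3} is the maximum principle. For $s=2$ it follows
from $\|\Sm_\Lambda g\|_2\le\|g\|_2$,
$\|\Delta\Sm_\Lambda g\|_2\le\Lambda^2\|g\|_2$ and Agmon's inequality
$\|w\|_\infty^2\le C\|w\|_2\|w\|_{H^2}$. Riesz--Thorin interpolation gives the
other exponents.
\end{proof}

\begin{lemma}[Transport identity]\label{lem:transport}
Let $\Lambda(t)\ge1$ be absolutely continuous, or let $\Lambda\equiv0$ and read
$\Lambda'/\Lambda$ as $0$. Then $\psi=\N_\Lambda(\rho u)$ satisfies
\begin{equation}\label{eq:transport}
 \Dt\psi=F-\Sm_\Lambda F+\N_\Lambda(f_1+f_2)-\Sm_\Lambda(d\psi)
       -2\frac{\Lambda'}\Lambda\Sm_\Lambda\psi,
\end{equation}
where $f_2=(\nabla u+\nabla u^{\mathsf T}-dI)\nabla\psi-\rho u\cdot\nabla u$.
\end{lemma}

\begin{proof}
Pulled back by $X$, the problem defining $\psi$ has coefficients that are
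absolutely continuous in time with values in $C(\overline\Om)$, and data in
$W^{1,p}(0,T;L^p)$. Hence $\psi\circ X$ is absolutely continuous with values in
$W^{1,p}\subset C(\overline\Om)$.

Differentiate \eqref{eq:N} in time, using test functions with $\Dt\phi=0$. The
rule $\Dt\partial_j=\partial_j\Dt-\partial_ju_i\,\partial_i$ and the transport
theorem give
\[
 \int(\nabla\Dt\psi\cdot\nabla\phi+\Lambda^2\Dt\psi\,\phi)
 =\int(\rho\dot u+f_2)\cdot\nabla\phi
  -\Lambda^2\int\Bigl(d+2\frac{\Lambda'}\Lambda\Bigr)\psi\phi.
\]
Now use \eqref{eq:gradtest} and $\N_\Lambda\nabla F=F-\Sm_\Lambda F$. When
$\Lambda\equiv0$, the mean of $\Dt\psi$ is $-\overline{d\psi}$, because
$\bar\psi=0$.
\end{proof}

\subsection{A density moment}

\begin{lemma}\label{lem:moment}
With $\ell(t)=\log(e+\sup_{[0,t]}R)$,
\[
 \|P(t)\|_2^2+\|h(t)\|_1\le\exp\bigl(C\sqrt{\ell(t)}\bigr).
\]
\end{lemma}

\begin{proof}
Take $\Lambda\equiv0$, $k=2\gamma$ and $m=k+1$. H\"older's inequality gives
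\[
 [g]:=\Bigl(\int\rho|g|^k\Bigr)^{1/k}\le\|\rho\|_m^{1/k}\|g\|_m .
\]
Since $\|\sqrt\rho\,u\|_2\le C\min\{1,A\}$ by \eqref{eq:basic} and
\eqref{eq:coercive}, Sobolev embedding and \eqref{eq:neumann} give
\begin{gather}
 \|\psi\|_{2m}\le C\|\rho u\|_{2m/(m+1)}\le C\|\rho\|_m^{1/2}\min\{1,A\},
 \label{eq:psi}\\
 \|\N_0f_1\|_{2m}\le CA,\qquad
 \|\N_0f_2\|_m+|\overline{d\psi}|\le CA\|\rho u\|_m.\label{eq:errors}
\end{gather}
For the last bound, estimate $f_2$ in $L^{2m/(m+2)}$. Next let $\delta=1/\ell$.
Then $R^\delta\le e$ and $\|\rho\|_m\ge c$, so by \eqref{eq:GN}
\begin{equation}\label{eq:momentum}
 \|\rho u\|_m\le\|\rho\|_{m(1+\delta)}\|u\|_{m(1+\delta)/\delta}
 \le C\sqrt\ell\,\|\rho\|_mA.
\end{equation}

Fix a constant $C_0\ge1+\sup_t\bar P$, and set
\[
 \varphi=\bigl(\theta(\rho)+\psi-\theta(C_0^{1/\gamma})-1\bigr)_+,\qquad
 Y=1+[\varphi].
\]
By \eqref{eq:coef} and \eqref{eq:psi},
\[
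 \|\rho\|_m^{1+1/k}=[\rho]\le C(1+[\theta_+])\le C(Y+[\psi])
 \le C\bigl(Y+\|\rho\|_m^{1/2+1/k}\bigr).
\]
The last term can be absorbed. As $\theta_+=0$ where $\rho\le1$, we also have
$\|h\|_1\le C(1+[\theta_+])$. Therefore
\begin{equation}\label{eq:Y}
 \|\rho\|_m^{1+1/k}+\|h\|_1\le CY.
\end{equation}

Adding \eqref{eq:transport} to the second equation in \eqref{eq:flux} gives
\[
 \Dt(\theta+\psi)=\bar P-P-\overline{hd}+\N_0f_1+\N_0f_2-\overline{d\psi}.
\]
Where $\varphi>0$, either $P\ge C_0$ or $\psi>1$. In both cases
$1+\bar P-P\le C_0\psi^2$. Hence
\[
 \Dt\varphi\le(\overline{hd})^2
   +\bigl\{C_0\psi^2+(\N_0f_1)^2+|\N_0f_2|+|\overline{d\psi}|\bigr\}.
\]
The first term is constant in $x$ and at most $C\|h\|_1A^2$. By
\eqref{eq:psi}--\eqref{eq:momentum}, the braces have $L^m$ norm at most
$C\sqrt\ell\,A^2\|\rho\|_m$. The flow preserves the measure $\rho\,\mathrm dx$,
so \eqref{eq:Y} yields
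\[
 Y'\le[(\Dt\varphi)_+]\le C\sqrt\ell\,A^2Y.
\]
Since $Y(0)\le C$ and $\ell$ is nondecreasing, \eqref{eq:basic} gives
$Y\le\exp(C\sqrt\ell)$. Now use \eqref{eq:Y} and $m\ge2\gamma$.
\end{proof}

\subsection{Flux energy}

\begin{lemma}\label{lem:energy}
One has $\sqrt t\,u_t\in L^2(0,T;H^1)$. The function $B^2$ is absolutely
continuous, and
\begin{equation}\label{eq:energy}
 |(B^2)'+2y|\le C\int|F|Q+CAB+CA^2\bigl(\|F\|_{H^1}+\|\omega\|_{H^1}+A\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta$ be a forward difference quotient in time, and let $+$ mark the
shifted time. Apply $\delta$ to the momentum equation and test with $\delta u$,
which satisfies \eqref{eq:slip}. With a constant $C_*$ depending on the solution,
\begin{align*}
 \frac12\frac{\mathrm d}{\mathrm dt}\int\rho|\delta u|^2
       +\mathfrak a(\delta u,\delta u)
 \le{}&\int\bigl(|\rho_t||\delta u|+|\delta\rho||u_t^+|\bigr)|\delta u|\\
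 &+C_*\int\bigl(|\delta\rho|+|\delta u|\bigr)
       \bigl(|\delta u|+|\nabla\delta u|\bigr).
\end{align*}
Absorb $\nabla\delta u$ by \eqref{eq:coercive}. What remains on the right is
bounded in $L^1(0,T)$, since $\rho_t\in L^\infty L^p$ and $u_t\in L^pL^p$.
Multiplying by $t$ and integrating proves the first claim.

For $\phi\in H^1$, \eqref{eq:flux} and \eqref{eq:slip} give
\begin{equation}\label{eq:weak}
 \int\rho\dot u\cdot\phi=-\int(F\diver\phi+\mu\omega\curl\phi)
   +\int_{\partial\Om}(F\phi\cdot n-\mu\alpha u_\tau\phi_\tau).
\end{equation}
Direct differentiation shows that
\begin{equation}\label{eq:kinematic}
\begin{gathered}
 \Dt F=h\diver\dot u-h\operatorname{tr}\bigl((\nabla u)^2\bigr)
       -\rho\lambda'd^2+\gamma Pd,\qquad
 \Dt\omega=\curl\dot u-\omega d,\\
 \dot u\cdot n=-\kappa u_\tau^2,\qquad
 \dot u\cdot\tau=\partial_tu_\tau+\tfrac12\partial_\tau(u_\tau^2)
 \quad\text{on }\partial\Om.
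\end{gathered}
\end{equation}
Taking $\phi=2\dot u$, we find
\begin{align*}
 (B^2)'+2y={}&\int\Bigl[\Bigl(1+\frac{\rho\lambda'}h\Bigr)\frac{F^2d}h
   -2F\operatorname{tr}\bigl((\nabla u)^2\bigr)-2\frac{\rho\lambda'}hFd^2
   +2\gamma\frac{PFd}h\Bigr]\\
 &-\mu\int\omega^2d+\int_{\partial\Om}
   \Bigl(\frac{2\mu}3u_\tau^3\partial_\tau\alpha-2\kappa Fu_\tau^2\Bigr).
\end{align*}
After substituting $P=hd-F+P_*$, the first integrand is at most
$C|F|Q+C|Fd|/h$ in absolute value. The second line is bounded using
\eqref{eq:GN} with $s=4$ and the trace embedding
$H^1\subset L^3(\partial\Om)$. Finally, $B^2$ is continuous on $[0,T]$ and the
derivative just computed is integrable.
\end{proof}

\subsection{The time-uniform density bound}

\begin{lemma}\label{lem:density}
One has $R+A+B\le C$ on $[0,T]$.
\end{lemma}

\begin{proof}
Put $\eps=\min\{1,(\gamma-1)/(2b)\}$ and $\nu=3\gamma+8$. For large constants
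$K$ and $W_0$, define $W$ by
\[
 W'=KA^2W\log W,\qquad W(0)=W_0,
\]
and let
\[
 E=W^\eps+B^2,\quad\Lambda=W^\nu\sqrt E,\quad\psi=\N_\Lambda(\rho u),\quad
 Z=\log E+\max_{\overline\Om}(\theta(\rho)+\psi).
\]
By \eqref{eq:basic}, $W_0\le W\le W_0^{\exp(CK)}$. It therefore suffices to
prove
\begin{equation}\label{eq:boot}
 \log E+\theta(R)\le2W
\end{equation}
on $[0,T]$, with $K$ and $W_0$ determined by the low-order data. At $t=0$ the
left side is at most $C+\log W_0\le W_0-1$. By continuity we may assume
\eqref{eq:boot} on an interval $[0,T_1]$, provided we improve $2W$ to $W+1$
there. Below, no constant $C$ depends on $K$ or $W_0$, and $W_0$ is enlarged
finitely many times. We abbreviate
\[
 J=E+\frac yE,\qquad\Gamma=\sqrt{REJ\log W}.
\]

\emph{Step 1: consequences of \eqref{eq:boot}.}
Since $R\ge\bar\rho$ and $E\ge1$, \eqref{eq:coef} gives
$\rho+h+\log E\le CW$. As $W$ is nondecreasing, Lemma~\ref{lem:moment} gives
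$\|P\|_2^2+\|h\|_1\le CW^\eps$. From $F=hd-(P-P_*)$ we obtain
\begin{equation}\label{eq:compare}
 A^2\le CE,\quad E\le C(A^2+W^\eps),\quad|\bar F|\le CE,\quad
 \|F\|_2^2\le CWE.
\end{equation}
Now \eqref{eq:gradF}, Poincar\'e's inequality and \eqref{eq:U} yield
\begin{gather}
 E+\|F\|_{H^1}+\|\omega\|_{H^1}\le C\bigl(E+\sqrt{Ry}\bigr)\le C\sqrt{REJ},
 \label{eq:H1}\\
 U^2+\|Q\|_2\le CW^{2\gamma}E\sqrt J.\label{eq:UJ}
\end{gather}
Interpolate between $\|\rho u\|_2\le C\sqrt W$ and
$\|\rho u\|_{L^W}\le CW^{3/2}\sqrt E$, the latter from \eqref{eq:GN}. The
resulting power of $E$ in $L^{12}$ is $\frac5{12}+\frac5{6(W-2)}$. Because
$\log E\le CW$, this gives
\begin{equation}\label{eq:twelve}
 \|\rho u\|_{12}\le CW^{3/2}E^{5/12}.
\end{equation}

\emph{Step 2: the energy.}
Apply \eqref{eq:res3} and \eqref{eq:GN} with $s=\log W$. Since
$\Lambda\|F\|_2\le CW^{\nu+1}E$ and $W^{1/s}=e$, \eqref{eq:H1} gives
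\begin{equation}\label{eq:low}
 \|\Sm_\Lambda F\|_\infty
 \le C\sqrt s\,(\Lambda\|F\|_2)^{2/s}\|F\|_{H^1}^{1-2/s}
 \le C\sqrt s\,E^{2/s}\|F\|_{H^1}^{1-2/s}\le C\Gamma.
\end{equation}
By \eqref{eq:res1} and \eqref{eq:H1},
$\|F-\Sm_\Lambda F\|_2\le C\Lambda^{-1}\|\nabla F\|_2\le CW^{1/2-\nu}\sqrt J$.
Using $\|Q\|_1\le CE$ and \eqref{eq:UJ}, we get
\[
 \int|F|Q\le\|\Sm_\Lambda F\|_\infty\|Q\|_1+\|F-\Sm_\Lambda F\|_2\|Q\|_2
 \le CE\Bigl(\Gamma+\frac JW\Bigr).
\]
The other terms on the right of \eqref{eq:energy} are at most $CE\Gamma$, and
$0\le(W^\eps)'\le EW'/W$. Hence
\begin{equation}\label{eq:logE}
 \Bigl|\frac{E'}E+\frac{2y}E\Bigr|\le C\Bigl(\Gamma+\frac{J+W'}W\Bigr),\qquad
 \Bigl|\frac{\Lambda'}\Lambda\Bigr|\le C(\Gamma+J+W').
\end{equation}

\emph{Step 3: the density.}
By \eqref{eq:res2} and \eqref{eq:twelve},
\begin{equation}\label{eq:small}
 \|\psi\|_\infty\le C\Lambda^{-5/6}\|\rho u\|_{12}\le CW^{3/2-5\nu/6}\le W^{-1}.
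\end{equation}
By \eqref{eq:res1} with $s=12$ and H\"older's inequality,
\[
 \|f_1\|_3+\|f_2\|_3+\Lambda\|d\psi\|_3\le CU(1+\|\rho u\|_{12}).
\]
Use \eqref{eq:res2} and \eqref{eq:res3} with $s=3$, followed by \eqref{eq:UJ},
\eqref{eq:twelve} and $E\le J$:
\begin{align*}
 \|\N_\Lambda(f_1+f_2)\|_\infty+\|\Sm_\Lambda(d\psi)\|_\infty
 &\le C\Lambda^{-1/3}U(1+\|\rho u\|_{12})\\
 &\le CW^{\gamma+3/2-\nu/3}E^{3/4}J^{1/4}\le CJ/W.
\end{align*}
Now add \eqref{eq:transport} to the second equation in \eqref{eq:flux}. The
term $F$ cancels, and $\Sm_\Lambda F$ is bounded by \eqref{eq:low}. The term
containing $\Lambda'/\Lambda$ is bounded by \eqref{eq:logE} and
\eqref{eq:small}. Since $P_*\le C\Gamma$, we obtain on $\overline\Om$
\begin{equation}\label{eq:pointwise}
 \Dt(\theta(\rho)+\psi)+P\le C\Bigl(\Gamma+\frac{J+W'}W\Bigr).
\end{equation}

\emph{Step 4: the maximum principle.}
The function $\max(\theta+\psi)$ is absolutely continuous. For almost every $t$
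its derivative equals $\Dt(\theta+\psi)$ at any maximum point, because the
maximum minus the value along that trajectory is nonnegative and vanishes at
$t$. At such a point $\theta(\rho)\ge\theta(R)-2$ by \eqref{eq:small}. As
$\theta'(r)\ge2\mu/r$, this forces $\rho\ge e^{-1/\mu}R$. Adding
\eqref{eq:logE} and \eqref{eq:pointwise} therefore gives
\[
 Z'+\frac{2y}E+cR^\gamma\le C\Gamma+C\frac{J+W'}W
 \le J+CRE\log W+\frac{W'}2.
\]
Here we used Young's inequality and took $W_0$ large. Recalling $J=E+y/E$ and
\eqref{eq:compare}, we arrive at
\begin{equation}\label{eq:Z}
 Z'+cR^\gamma\le C_1R(A^2+W^\eps)\log W+\frac{W'}2.
\end{equation}

Consider a time at which $Z\ge W$.
\begin{itemize}
\item If $A^2\ge W^\eps$, the first term on the right of \eqref{eq:Z} is at
most $C_2A^2W\log W$, since $R\le CW$. We choose $K=2C_2$, and then $Z'\le W'$.
\item If $A^2<W^\eps$, then $\log E\le C+\log W$, so $\theta(R)\ge W/2$. By
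\eqref{eq:coef}, $R^{\gamma-1}\ge cW^{2\eps}$. For large $W_0$ the term
$cR^\gamma$ exceeds $2C_1RW^\eps\log W$, and again $Z'\le W'$.
\end{itemize}
Thus $(Z-W)_+$ is nonincreasing. It vanishes at $t=0$, so $Z\le W$ on
$[0,T_1]$. By \eqref{eq:small}, $\log E+\theta(R)\le W+1$ there. This closes the
continuity argument, and \eqref{eq:coef} and \eqref{eq:compare} give the lemma.
\end{proof}

\subsection{Pressure dissipation and acceleration}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let $D=A^2+\|\rho-\bar\rho\|_2^2$. By Lemma~\ref{lem:density},
\eqref{eq:gradF} and \eqref{eq:U},
\begin{equation}\label{eq:D}
\begin{gathered}
 B^2+\|F\|_2^2\le CD\le C,\qquad
 \|F\|_{H^1}^2+\|\omega\|_{H^1}^2\le C(y+D),\\
 U^4+\|Q\|_2^2\le CD(1+y).
\end{gathered}
\end{equation}

Take $\Lambda\equiv0$ again and put $I=\int\rho\psi=\int(\rho-\bar\rho)\psi$.
By \eqref{eq:transport},
\[
 I'=\int(\rho-\bar\rho)\bigl(hd-(P-P_*)+\N_0(f_1+f_2)\bigr)-M\,\overline{d\psi}.
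\]
Use $(\rho-\bar\rho)(P-P_*)\ge\bar\rho^{\gamma-1}(\rho-\bar\rho)^2$,
\eqref{eq:errors} and $\|\rho u\|_m\le CA$. This gives
\begin{equation}\label{eq:I}
 I'+c\|\rho-\bar\rho\|_2^2\le CA^2,\qquad
 |I|\le C\|\rho-\bar\rho\|_2\|\sqrt\rho\,u\|_2.
\end{equation}
By \eqref{eq:D}, the right side of \eqref{eq:energy} is at most
$CD\sqrt{1+y}$, so
\begin{equation}\label{eq:B}
 (B^2)'+y\le CD.
\end{equation}
Integrating \eqref{eq:I} and \eqref{eq:B} yields $\int_0^T(y+D)\dt\le C$.

Next set
\[
 \xi=\kappa u_\tau^2n,\qquad v=\dot u+\xi,\qquad z=\int\rho|v|^2.
\]
Then $v\in V$ by \eqref{eq:kinematic}. Moreover $z\le C(y+D)$,
$y\le C(z+D)$ and $\|\xi\|_{H^1}\le CU^2$. Differentiating \eqref{eq:weak} in
time for fixed $\phi\in V$ gives
\[
 \langle(\rho\dot u)_t,\phi\rangle
 =-\int(F_t\diver\phi+\mu\omega_t\curl\phi)
  -\mu\int_{\partial\Om}\alpha\,\partial_tu_\tau\,\phi_\tau.
\]
So, away from $t=0$, we have $v\in L^2V$ and $(\rho v)_t\in L^2V^*$. The
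Lions--Magenes chain rule applies to $\sqrt\rho\,v$, and with the continuity
equation it gives
\[
 \tfrac12z'=\langle(\rho\dot u)_t,v\rangle+\int\rho\Dt\xi\cdot v
       -\int\rho\dot u\cdot(u\cdot\nabla v).
\]
Let $H=U^2+A+U\sqrt{y+D}$, and recall that $\|u\|_\infty\le CU$. The last two
integrals are at most $CH\|v\|_{H^1}$, since
$|\Dt\xi|\le C(|u||\dot u|+|u|^3)$. Writing $\partial_t=\Dt-u\cdot\nabla$ and
using \eqref{eq:kinematic} and \eqref{eq:D}, we find
\[
 \|F_t-h\diver v\|_2+\|\omega_t-\curl v\|_2\le CH.
\]
On the boundary $\partial_tu_\tau=v_\tau-\frac12\partial_\tau(u_\tau^2)$, and
\[
 \Bigl|\int_{\partial\Om}\alpha v_\tau\partial_\tau(u_\tau^2)\Bigr|
 =\Bigl|\int\nabla(\alpha v_\tau)\cdot\nabla^\perp(u_\tau^2)\Bigr|
 \le CU^2\|v\|_{H^1}.
\]
Altogether $\frac12z'+\mathfrak a(v,v)\le CH\|v\|_{H^1}$. Since
$H^2\le C(1+y)(y+D)$ by \eqref{eq:D}, coercivity gives
\begin{equation}\label{eq:z}
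 z'+c\|\dot u\|_{H^1}^2\le C(1+z)(y+D).
\end{equation}
It follows that
$(\sigma z)'+c\sigma\|\dot u\|_{H^1}^2\le C(1+\sigma z)(y+D)$. As
$z\in L^1(0,T)$, there are times $t_j\to0$ with $t_jz(t_j)\to0$. Gronwall's
inequality from $t_j$ completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}

\subsection{Density and velocity derivatives}

We need the Beale--Kato--Majda inequality for tangent fields (compare
\cite{FLL}):
\begin{equation}\label{eq:BKM}
 \|\nabla v\|_\infty\le C_q\bigl(1+\|v\|_2+\|\diver v\|_\infty
       +\|\curl v\|_\infty\bigr)\log(e+\|v\|_{W^{2,q}}).
\end{equation}
It follows from Yudovich's estimate \cite{Yud}, by which the constant in
\eqref{eq:divcurl} with $j=0$ is at most $Cs$. Indeed, comparing $\nabla v$ with
its mean over a ball of radius $e^{-s}$ gives
$\|\nabla v\|_\infty\le C\|\nabla v\|_s+C_qe^{-s(1-2/q)}\|v\|_{W^{2,q}}$, and
one takes $s$ proportional to $\log(e+\|v\|_{W^{2,q}})$.

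\begin{lemma}\label{lem:higher}
Let $2<q\le p$ and $T'\le T$. A regular solution on $[0,T']$ satisfies
\begin{multline*}
 \sup_t\bigl(\|\rho\|_{W^{1,q}}+\|\rho_t\|_2\bigr)
 +\int_0^{T'}\Bigl(\|u\|_{H^2}^2+\|u\|_{W^{2,q}}^{(q+1)/q}
       +\|\sqrt\rho\,u_t\|_2^2\\
 +t\|u\|_{W^{2,q}}^2+t\|u_t\|_{H^1}^2\Bigr)\dt\le C,
\end{multline*}
where $C$ also depends on $T$, $q$, $\|\rho_0\|_{W^{1,q}}$ and
$\sup|\lambda'(\rho)|$.
\end{lemma}

\begin{proof}
Put
\[
 g=\|F\|_{W^{1,q}}+\|\omega\|_{W^{1,q}}+\|u\|_{W^{1,q}},\qquad
 \Phi=\|\nabla\rho\|_q.
\]
By \eqref{eq:divcurl} and \eqref{eq:gradF}, $g\le C(1+\|\rho\dot u\|_q)$.
Choose $\vartheta$ with $1-2/q<\vartheta<1-2/(q+1)$. Interpolation between
$L^2$ and a large Lebesgue exponent gives
\[
 \|\rho\dot u\|_q\le Cy^{(1-\vartheta)/2}\|\dot u\|_{H^1}^\vartheta
 \le Ct^{-\vartheta/2}\bigl(\sqrt y+\sqrt t\,\|\dot u\|_{H^1}\bigr).
\]
Since $(1+\vartheta)/2<q/(q+1)$, Proposition~\ref{prop:main} and H\"older's
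inequality in time yield
\begin{equation}\label{eq:g}
 \int_0^{T'}\bigl(g^{(q+1)/q}+tg^2\bigr)\dt\le C.
\end{equation}
This constant involves only $T$, $q$ and the low-order data.

From $h\nabla d=\nabla F+(P'(\rho)-\lambda'd)\nabla\rho$ and
\eqref{eq:divcurl},
\begin{equation}\label{eq:second}
 \|u\|_{W^{2,q}}\le C\bigl(g+(1+g)\Phi\bigr),\qquad
 \|u\|_{H^2}\le C\bigl(\sqrt{y+D}+(1+\sqrt y)\Phi\bigr).
\end{equation}
The same formula turns the differentiated continuity equation into
\[
 \Dt\nabla\rho+\frac{\gamma P}h\nabla\rho
 =-\partial_i\rho\,\nabla u_i-\Bigl(1-\frac{\rho\lambda'}h\Bigr)d\,\nabla\rho
  -\frac\rho h\nabla F.
\]
Therefore
\begin{equation}\label{eq:Phi}
 \Phi'+\Bigl(\inf_\Om\frac{\gamma P}h\Bigr)\Phi\le C\|\nabla u\|_\infty\Phi+Cg.
\end{equation}
The Gagliardo--Nirenberg inequality gives
$\|d\|_\infty+\|\omega\|_\infty\le C(1+g)^{q/(2q-2)}$, and this exponent is
less than one. So \eqref{eq:BKM} and \eqref{eq:second} give
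$\|\nabla u\|_\infty\le C(1+g)\log(e+\Phi)$. By \eqref{eq:g} and
\eqref{eq:Phi}, $\log\log(e+\Phi)$ is bounded.

The bounds for $u$ now follow from \eqref{eq:second} and \eqref{eq:g}. Those
for $\rho_t$ and $u_t=\dot u-u\cdot\nabla u$ follow from the continuity equation
and
\begin{equation}\label{eq:convection}
 \|u\cdot\nabla u\|_2\le C\|u\|_{H^1}\|u\|_{H^2},\qquad
 \|u\cdot\nabla u\|_{H^1}\le C\|u\|_{H^1}\|u\|_{W^{2,q}}.
\end{equation}
\end{proof}

\subsection{Positive local solutions and continuation}

Include $\sup_t\|u\|_{W^{2-2/p,p}}$ in the norm of $\mathbb X_T$. We use
Solonnikov's theorem on linear parabolic systems
\cite{Sol}, \cite[Chapter VII]{LSU} in the following form. Let $\varrho>0$ be
H\"older continuous on $[0,T]\times\overline\Om$, let $f\in L^p(0,T;L^p)$, and
let $u_0\in W^{2-2/p,p}$ satisfy \eqref{eq:slip}. Then
\begin{equation}\label{eq:linear}
 \varrho u_t-\mu\Delta u-(\mu+\lambda(\varrho))\nabla\diver u=f,\qquad u(0)=u_0,
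\end{equation}
has a unique solution satisfying \eqref{eq:slip}, and
\begin{equation}\label{eq:maxreg}
 \|u\|_{\mathbb X_T}\le C_*\bigl(\|f\|_{L^pL^p}+\|u_0\|_{W^{2-2/p,p}}\bigr).
\end{equation}
The constant is uniform when $T$, $1/\varrho$ and the H\"older norm of
$\varrho$ are bounded. To check the complementing condition, note that in a
half-plane the principal boundary conditions are $u_2=\partial_2u_1=0$. A
decaying solution of the frozen problem therefore extends by reflection to the
whole line, where it vanishes by Fourier transformation.

\begin{lemma}\label{lem:regular}
Let $0<\rho_0\in W^{1,p}$, and let $u_0\in W^{2-2/p,p}$ satisfy
\eqref{eq:slip}. Then a regular solution exists on every interval $[0,T]$.
\end{lemma}

\begin{proof}
Let $t_*\le1$ and $L=C_*(1+\|u_0\|_{W^{2-2/p,p}})$, where $C_*$ corresponds to
$\varrho=\rho_0$. The fields $v\in\mathbb X_{t_*}$ of norm at most $L$ that
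satisfy \eqref{eq:slip} and $v(0)=u_0$ form a nonempty, convex, weakly compact
set. For such a $v$, solve $\rho_t+\diver(\rho v)=0$ with datum $\rho_0$ along
the flow of $v$. Then
\[
 \|1/\rho\|_\infty+\|\rho\|_{W^{1,p}}+\|\rho_t\|_p\le C_L,\qquad
 \|\rho-\rho_0\|_\infty\le C_Lt_*^{1-2/p}.
\]
Let $u$ solve \eqref{eq:linear} with $\varrho=\rho_0$ and
\[
 f=(\rho_0-\rho)v_t+(\lambda(\rho)-\lambda(\rho_0))\nabla\diver v
   +\diver v\,\nabla\lambda(\rho)-\rho v\cdot\nabla v-\nabla P.
\]
Since $\|f\|_{L^pL^p}\le C_Lt_*^{1/p}$, the map $v\mapsto u$ preserves the set
for small $t_*$. It is weakly continuous, because weak convergence of $v$
implies uniform convergence of $v$, $\nabla v$ and $\rho$. The
Schauder--Tychonoff theorem gives a regular solution. Its life span $t_*$
depends only on bounds for $\|\rho_0\|_{W^{1,p}}$, $\|1/\rho_0\|_\infty$ and
$\|u_0\|_{W^{2-2/p,p}}$.

Now take any regular solution on $[0,T']$ with $T'\le T$.
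Lemma~\ref{lem:higher} with $q=p$ bounds $\int\|\nabla u\|_\infty\dt$, and hence
$1/\rho$. It also bounds $\sup\|\rho\|_{W^{1,p}}$ and a space-time H\"older norm
of $\rho$. Apply \eqref{eq:maxreg} with $\varrho=\rho$ and
$f=d\,\nabla\lambda(\rho)-\rho u\cdot\nabla u-\nabla P$. For every $\eta>0$,
\[
 \|f\|_p\le C(1+\|\nabla u\|_\infty)\le\eta\|u\|_{W^{2,p}}+C_\eta.
\]
So $\|u\|_{\mathbb X_{T'}}$ is bounded independently of $T'$. The solution can
thus be prolonged by steps of a fixed length until it reaches $T$.
\end{proof}

\subsection{Passage to vacuum}

Take $p=\max\{q,5\}$. Approximate $\rho_0$ in $W^{1,q}$ by smooth positive
densities of mass $M$. Approximate $u_0$ in $H^1$ by finite sums of
eigenfunctions of the form $\mathfrak a$ on $V$, with $h=2\mu$. These are smooth
and satisfy \eqref{eq:slip}. The regular solutions $(\rho_j,u_j)$ given by
Lemma~\ref{lem:regular} obey Proposition~\ref{prop:main} and
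Lemma~\ref{lem:higher} uniformly in $j$. In particular $\rho_ju_j$ is bounded in
$L^\infty H^1$, and its time derivative is bounded in $L^2L^2$.

By the Aubin--Lions lemma and a diagonal argument, a subsequence satisfies, for
every $T$,
\begin{gather*}
 \rho_j\to\rho\ \text{in }C([0,T]\times\overline\Om),\qquad
 u_j\to u\ \text{in }L^2(0,T;H^1),\\
 \rho_ju_j\to\rho u\ \text{in }C([0,T];L^2).
\end{gather*}
For $u_j$ one argues on $(t_0,T)$ and uses the $L^\infty H^1$ bound on
$(0,t_0)$. These limits identify every term of \eqref{eq:system} and the initial
data. Weak convergence in $L^2H^2$ preserves \eqref{eq:slip}. Lower
semicontinuity gives \eqref{eq:uniform} and the integrability claims in
\eqref{eq:class}.

Since $u\in L^1(0,T;W^{2,q})$, the density is given by
\begin{equation}\label{eq:flow}
 \rho(t,X(t,x))=\rho_0(x)\exp\Bigl(-\int_0^td(s,X(s,x))\,\mathrm ds\Bigr),
\end{equation}
and so $\rho\in C([0,T];W^{1,q})$. Finally, $\sqrt\rho\,u$ is the limit in
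$L^\infty L^2$, as $\eta\to0$, of the continuous functions
$\rho u/\sqrt{\rho+\eta}$. Hence it belongs to $C([0,T];L^2)$.

\subsection{Uniqueness}

Given two solutions in the class \eqref{eq:class} with the same data, put
$r=\rho_1-\rho_2$ and $w=u_1-u_2$. Constants may now depend on both solutions
and on $T$. From $r_t+\diver(ru_2)=-\diver(\rho_1w)$ and
$\nabla u_2\in L^1L^\infty$ we get
\[
 \|r(t)\|_2^2\le Ct\int_0^t\|w\|_{H^1}^2.
\]
Subtract the momentum equations and test with $w$. The terms not belonging to
the linear equation for $w$ are $\rho_1w\cdot\nabla u_2$, $r\dot u_2$, and the
gradient of a function bounded by $C|r|(1+|\nabla u_2|)$. By
\eqref{eq:coercive},
\[
 \frac{\mathrm d}{\mathrm dt}\int\rho_1|w|^2+c\|w\|_{H^1}^2
 \le C\|\nabla u_2\|_\infty\int\rho_1|w|^2
 +C\bigl(1+\|\nabla u_2\|_\infty^2+\|\dot u_2\|_{H^1}^2\bigr)\|r\|_2^2.
\]
Thus $\mathcal Y=\int\rho_1|w|^2+c\int_0^t\|w\|_{H^1}^2$ satisfies
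\[
 \mathcal Y'\le C\bigl(\|\nabla u_2\|_\infty+t+t\|\nabla u_2\|_\infty^2
       +t\|\dot u_2\|_{H^1}^2\bigr)\mathcal Y.
\]
The coefficient is integrable by \eqref{eq:class} and \eqref{eq:convection}.
Also $\mathcal Y(0+)=0$, because $\rho_1w=\rho_1u_1-\rho_2u_2-ru_2\to0$ in
$L^2$. Hence $w=0$ and $r=0$. This proves Theorem~\ref{thm:strong}.\qed

\section{Large-time behavior}

\subsection{Exponential decay}

For a regular solution let
\[
 \mathcal H=\int\Bigl(\frac{\rho|u|^2}2
 +\frac{P-P_*-\gamma\bar\rho^{\gamma-1}(\rho-\bar\rho)}{\gamma-1}\Bigr),\qquad
 \mathcal L=\mathcal H+\eta I+\eta^2B^2+\eta^3z.
\]
We have $\mathcal H'=-A^2$. Since the density is bounded, $\mathcal H$ is
comparable to $\|\sqrt\rho\,u\|_2^2+\|\rho-\bar\rho\|_2^2$. Fix $\eta>0$ small.
Then $\mathcal L$ is comparable to $D+y$. For $t\ge1$ we have $z\le C$, so
\eqref{eq:I}, \eqref{eq:B} and \eqref{eq:z} give
$\mathcal L'+c(\mathcal L+\|\dot u\|_{H^1}^2)\le0$. Therefore
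\begin{equation}\label{eq:decay}
 D+y+\int_t^\infty\|\dot u\|_{H^1}^2\le Ce^{-ct}.
\end{equation}
This passes to the strong solution for almost every $t\ge1$.

Part (i) of Theorem~\ref{thm:longtime} follows from \eqref{eq:decay},
\eqref{eq:D} and the bounds
\begin{gather*}
 \|u\|_{W^{1,s}}\le C_s\bigl(\|F\|_{H^1}+\|\omega\|_{H^1}+A
       +\|\rho-\bar\rho\|_s\bigr),\qquad
 \|\rho-\bar\rho\|_s^s\le C_sD\quad(s\ge2),\\
 |G-F|=|\bar P-P_*|\le C\sqrt D,\qquad\|u\cdot\nabla u\|_2\le CU^2.
\end{gather*}
Its first estimate extends to every $t\ge1$ because $u\in C((0,\infty);H^1)$.

\subsection{Strictly positive initial density}

By \eqref{eq:gradF} and part (i), $g\le C(\|\dot u\|_{H^1}+e^{-ct})$ for
$t\ge1$. Hence the tails $\int_t^\infty g$ and $\int_t^\infty g^2$ decay
exponentially. Also $\int_0^1g\dt\le C$ by \eqref{eq:g}. The quantities
$\theta(\rho)-\theta(\bar\rho)$ and $P-P_*$ have the same sign, so
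\eqref{eq:flux} gives
\[
 \Dt|\theta(\rho)-\theta(\bar\rho)|+|P-P_*|\le\|F\|_\infty\le Cg.
\]
Thus $\theta(\rho)$ is bounded, and $\inf_{t,x}\rho\ge c$. On this range of
densities $|\lambda'(\rho)|\le C$ and
$|P-P_*|\ge c|\theta(\rho)-\theta(\bar\rho)|$. The same inequality now gives
$\|\rho-\bar\rho\|_\infty\le Ce^{-ct}$.

The proof of Lemma~\ref{lem:higher} applies to the strong solution and bounds
$\Phi(1)$. Apply \eqref{eq:BKM} to $e^tu$ and use \eqref{eq:second}. For
$t\ge1$ this gives
\[
 \|\nabla u\|_\infty\le\zeta(t)\log(e+\Phi),\qquad
 \zeta=C(1+t)\bigl(e^{-ct}+g+g^2\bigr),
\]
and $\int_t^\infty\zeta\le Ce^{-ct}$. By \eqref{eq:Phi}, $\Phi$ is bounded on
$[1,\infty)$. Then \eqref{eq:Phi} becomes $\Phi'+c\Phi\le C\zeta$, whence
$\Phi\le Ce^{-ct}$. The remaining bounds in part (ii) follow from
\eqref{eq:second}, \eqref{eq:convection}, \eqref{eq:decay} and the continuity
equation.

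\subsection{Persistence of vacuum and density gradients}

By \eqref{eq:flow}, a zero of $\rho_0$ is carried along the flow. So
$\min\rho(t)=0$ and, for $2<r\le q$,
\[
 \bar\rho\le\|\rho-\bar\rho\|_\infty
 \le C_r\|\nabla\rho\|_r^{r/(2r-2)}\|\rho-\bar\rho\|_2^{(r-2)/(2r-2)}.
\]
Since $\|\rho-\bar\rho\|_2\le Ce^{-ct}$ for all $t\ge0$, the gradient grows
exponentially. Chebyshev's inequality bounds the measure of
$\{\rho\le\eps\bar\rho\}$. This proves part (iii), and with it
Theorem~\ref{thm:longtime}.\qed

\end{document}
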